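\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{mth}{Theorem}
\newtheorem{mlem}{Lemma}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Random orthogonal polynomials for an arbitrary measure]
{On the zeros of random orthogonal polynomials for an arbitrary measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the distribution of the zeros of a random combination of orthonormal
polynomials when no regularity is assumed of the underlying measure $\mu$ in the
plane. For every measure, every orthonormal basis and independent non-degenerate
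coefficients with a logarithmic moment, the zeros follow the Bergman measure
$K_n\,d\mu$. If the coefficients have a moment of some positive order, smooth linear
statistics differ from their predicted values by $O(\log n)$, with exponential tails
and with constants independent of $\mu$. The order $\log n$ is best possible. The
results extend to linear series on a compact Riemann surface.
\end{abstract}
\maketitle

Let $\mu$ be a positive Borel measure on $\C$ for which the polynomials of degree at
most $n$ form an $(n+1)$-dimensional subspace of $L^2(\mu)$. Fix an orthonormal basis
$p_0,\ldots,p_n$ of this subspace and form the random polynomial
\begin{equation}\label{poly}
G_n=\xi_0p_0+\cdots+\xi_np_n
\end{equation}
with independent coefficients $\xi_j$. We ask where its zeros are.

The answer is known when $\mu$ is spread out well enough over its support. If $\mu$ is
regular in the sense of Stahl and Totik \cite{ST}, or has the Bernstein--Markov property
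with respect to an external field, then the zeros are asymptotically distributed
according to an equilibrium measure. This line of results begins with Shiffman and
Zelditch \cite{SZ1,SZ2}; its most general forms are due to Dauvergne \cite{D} and to
Bloom, Dauvergne and Levenberg \cite{BDL}. The hypothesis is used to obtain $n$-th root
asymptotics for the function
$$K_n(z)=\sum_{j=0}^n|p_j(z)|^2.$$
For a general measure such asymptotics need not exist, and the support does not
determine the distribution of the zeros.

In this paper we remove the hypothesis on $\mu$. We show that the zeros of $G_n$ always
follow the \textit{Bergman measure}
\begin{equation}\label{berg}
d\beta_n=K_n\,d\mu ,
\end{equation}
which has mass $n+1$ and does not depend on the basis. The statement takes the form of
an inequality for each fixed $n$, with an absolute constant. It needs no asymptotic
information about the $p_j$, and the coefficients may be discrete.

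\begin{rem}
The measure may vary with $n$ in any manner. Thus varying weights $e^{-nQ}d\mu$,
discrete measures and measures with unbounded support are all included. The basis need
not be the one given by the Gram--Schmidt process.
\end{rem}

\subsection*{Notation}
We let $dA=dx\,dy/\pi$. On the Riemann sphere $\hat\C$ we use the probability measure
$dm=(1+|z|^2)^{-2}dA$, the Laplacian $\Delta=(1+|z|^2)^2\partial\dbar$ and the chordal
distance
$$[z,w]=|z-w|\,(1+|z|^2)^{-1/2}(1+|w|^2)^{-1/2}.$$
We abbreviate $\av{u}=\int u\,dm$ and $\|u\|_1=\av{|u|}$, and we write $\nu(f)$ for
$\int f\,d\nu$. The \textit{potential} of a finite positive measure $\nu$ is
\begin{equation}\label{pot}
U^\nu(z)=\int\log[z,w]^2\,d\nu(w)\le 0 .
\end{equation}
The Euclidean length of the coefficient vector is denoted by $|\xi|$.

\section{Introduction; Main Results}

\subsection{Coefficients and discrepancy}
The coefficients are independent complex random variables, not necessarily identically
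distributed. We assume that there are numbers $\eps>0$ and $0<\theta\le1$ with
\begin{equation}\label{nd}
\Prob(|\xi_j-c|<\eps)\le1-\theta\qquad\text{for all $j$ and all $c\in\C$}.
\end{equation}
Identically distributed variables satisfy \eqref{nd} for some $\eps,\theta$ as soon as
they are not constant.

Let $Z_n$ be the counting measure of the zeros of $G_n$, with multiplicities, where
$n-\deg G_n$ zeros are placed at infinity. For $f\in C^2(\hat\C)$ put
$\|f\|_*=\sup|f|+\sup|\Delta f|$, and define the \textit{discrepancy}
\begin{equation}\label{disc}
D_n=\sup_{\|f\|_*\le1}|Z_n(f)-\beta_n(f)| .
\end{equation}
We set $D_n=0$ if $G_n$ vanishes identically. This event has probability at most
$e^{-\theta(n+1)}$.

\subsection{Main structural lemma}
The starting point is that $\log K_n$ is always close to the potential of $\beta_n$, up
to an additive constant.

\begin{mlem}\label{main}
For any $\mu$, the function $h_n=\log K_n-n\log(1+|z|^2)-U^{\beta_n}$ satisfies
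$$h_n\ge\av{h_n}-1-\log(n+1)$$
everywhere. Consequently $\|h_n-\av{h_n}\|_1\le2+2\log(n+1)$.
\end{mlem}

For standard complex Gaussian coefficients one has
$\E Z_n=\partial\dbar\log K_n\,dA$ (see \cite{HKPV}), so the lemma already locates the
expected zeros in that case.

\begin{rem}
If $d\mu=e^{-Q}dA$ with $Q$ smooth, the difference between $R=K_ne^{-Q}$ and
$\partial\dbar\log K_n$ is given by Ward's equation,
$R-\partial\dbar Q-\partial\dbar\log R=\dbar\mathcal C$, where $\mathcal C$ is the
Cauchy transform of the Berezin kernel; see Ameur, Kang and Makarov \cite{AKM} and
Ameur and Seo \cite{AS}. The Berezin kernel controls the error in Lemma \ref{main} as
well. We use its logarithmic potential, and we obtain an inequality which requires no
smoothness.
\end{rem}

\subsection{Universality results}
The main result is the following.

\begin{mth}\label{T1}
There is an absolute constant $C$ with the following property. For every $n\ge1$, every
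measure $\mu$, every orthonormal basis and all independent coefficients satisfying
\eqref{nd},
\begin{equation}\label{tail}
\Prob\Big(D_n>Ct\log\Big(2+\frac nt\Big)+C\log^+\frac{|\xi|}{\eps}\Big)
\le4e^{-\theta t/2},\qquad t\ge1 .
\end{equation}
\end{mth}

For random signs, say, this shows that $D_n$ is typically $O(\log n)$, and that a
deviation of order $n$ has exponentially small probability.

\begin{rem}
Theorem \ref{T1} is also a local law. Fix $z_0\in\C$ and $\delta>0$, and apply the
theorem to the image of $\mu$ under $z\mapsto(z-z_0)/\delta$. It follows that
\eqref{tail} holds, with the same constant, when the test functions in \eqref{disc} are
replaced by $f((z-z_0)/\delta)$. So for random signs the zeros follow $\beta_n$ at any
given place and scale where $\beta_n$ has mass much larger than $\log n$.
\end{rem}

\begin{mth}\label{T2}
Let $\xi_0,\xi_1,\ldots$ be independent, identically distributed and not constant. For
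each $n$ choose an arbitrary measure and an arbitrary orthonormal basis in
\eqref{poly}.
\begin{enumerate}[label=(\roman*)]
\item If $\Prob(|\xi_0|>e^x)=o(1/x)$ as $x\to\infty$, then $D_n/n\to0$ in probability.
\item If $\E\log(1+|\xi_0|)<\infty$, then $D_n/n\to0$ almost surely.
\item If $\E|\xi_0|^\alpha<\infty$ for some $\alpha>0$, then $\E D_n=O(\log n)$, and
almost surely $D_n=O(\log^2n)$.
\end{enumerate}
In particular, in cases (i) and (ii), $Z_n/n$ converges weakly to a given measure
$\sigma$ on $\hat\C$ (in probability, respectively almost surely) if and only if
$\beta_n/n\to\sigma$.
\end{mth}

The conditions in (i) and (ii) are known to be necessary already for the basis
$p_j=z^j$; see \cite{IZ,BD,D}.

\begin{ex}
For Bernstein--Markov measures with a continuous external field, $\beta_n/n$ tends to
the weighted equilibrium measure \cite{BBW}. Part (i) then gives the conclusion of
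\cite[Theorem 1.1]{BDL} for an arbitrary orthonormal basis, and (ii) gives the almost
sure version.
\end{ex}

\begin{ex}
Let $\mu$ be a fixed measure with infinite compact support on the real line. Simon
\cite[Theorem 1.5]{Si} proved that $\beta_n/n$ has the same weak limits as the
normalized zero counting measures of the orthogonal polynomials of $\mu$. By Theorem
\ref{T2}, the zeros of $G_n$ therefore converge to the density of states whenever this
exists. This covers the spectral measures of the Anderson model on a half-line, which
are not regular.
\end{ex}

\begin{ex}
Let $z_0,\ldots,z_n$ be distinct points and $c_0,\ldots,c_n$ non-zero numbers. The
polynomials $p_j=c_j\prod_{i\ne j}(z-z_i)$ are orthonormal for
$\mu=\sum|p_j(z_j)|^{-2}\delta_{z_j}$, and $\beta_n=\sum\delta_{z_j}$. Now $G_n$ is the
numerator of
$$\sum_{j=0}^n\frac{c_j\xi_j}{z-z_j}.$$
Its zeros thus follow the points $z_j$, with the error bound \eqref{tail}, uniformly in
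the $z_j$ and the $c_j$. For equal $c_j$, and under a growth condition on the $z_j$, a
qualitative result of this kind is due to Reddy \cite{R}.
\end{ex}

\subsection{Further results}

\subsubsection*{Riemann surfaces}
Let $X$ be a compact connected Riemann surface with a smooth conformal metric whose
area measure $m$ has mass $1$. Normalize the Laplacian by
$(\Delta u)\,dm=\partial\dbar u\,dA$ in local coordinates. Let $L$ be a holomorphic
line bundle of degree $n\ge1$ with a Hermitian metric $|\cdot|$ of curvature $nm$. Let
$V\subset H^0(X,L)$ be a subspace of dimension $N\ge2$, and put
$$d=n+1-N\ge0 .$$
If $V=H^0(X,L)$, then $d$ is at most the genus, by the Riemann--Roch theorem.

Let $\mu$ be any $\sigma$-finite positive Borel measure on $X$ such that
$\|s\|^2=\int|s|^2d\mu$ defines a norm on $V$. Any other metric on $L$, singular or
not, can be accounted for by changing $\mu$. Given an orthonormal basis
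$e_1,\ldots,e_N$ of $V$, we put
$$k=\sum_{i=1}^N|e_i|^2,\qquad d\beta=k\,d\mu .$$
For $s\in V\setminus\{0\}$ with zero divisor $Z_s$, let $D(s)$ be the supremum of
$|Z_s(f)-\beta(f)|$ over $f\in C^2(X)$ with $\|f\|_*\le1$. We set $D(0)=0$.

\begin{mth}\label{T3}
There is a constant $C$, depending only on $(X,m)$, such that if
$s=\sum\xi_ie_i$ has independent coefficients satisfying \eqref{nd}, then
$$\Prob\Big(D(s)>C(t+d)\log\Big(2+\frac n{t+d}\Big)+C\log^+\frac{|\xi|}\eps\Big)
\le4e^{-\theta t/2},\qquad t\ge1 .$$
\end{mth}

\subsubsection*{Sharpness}
The order $\log n$ cannot be lowered, even for the classical Weyl polynomials.

\begin{mth}\label{T4}
If $d\mu=e^{-n|z|^2}dA$ and the coefficients are standard complex Gaussians, then
$\E D_n\ge c\log n$ for all large $n$, where $c>0$ is a constant.
\end{mth}

The exponential decay in \eqref{tail} is also of the right kind. Take $p_j=z^j$ and
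$\xi_j$ uniform on $\{0,1\}$. For an integer $t\le n$, there are exactly $t$ zeros at
infinity with probability $2^{-t-1}$, and then $D_n\ge ct$. In this example the bound
loses only the factor $\log(2+n/t)$; we do not know whether that factor is needed for
large $t$.

\subsubsection*{Comments}
Universality for general coefficients has been proved for rotationally symmetric
ensembles by Kabluchko and Zaporozhets \cite{KZ}, and for regular or Bernstein--Markov
measures in \cite{BL,BD,D,BDL}. Rates of convergence are known for particular bases
\cite{PY}, and for sufficiently regular metrics together with coefficient laws that
have no atoms \cite{DS,DMM}.

For general measures, the closest result we know is the theorem of Simon quoted above,
which concerns deterministic zeros on the line and the circle. For a measure in the
plane, his argument compares the holomorphic moments only \cite[Proposition 2.3]{Si}.
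The equidistribution problem also comes up in Finski's work on Bergman kernels of
general measures \cite[Section 3]{F}, where it is noted that it is not clear whether
Simon's method adapts to random polynomials.

The usual route to universality is to show that $\log|G_n|^2-\log K_n=o(n)$. For a
general measure this is false. In the last example above, $|c_0|$ may exceed the other
$|c_j|$ by an arbitrarily large factor, while $\xi_0=0$ with positive probability. We
therefore estimate $\log|G_n|^2$ only modulo a random constant. This is done by
applying Lemma \ref{main} to a perturbation of $\mu$ which depends on $G_n$.

We prove nothing in several variables, where the situation is different. On $\C^2$, let
$\mu$ be the product of the uniform probability measures on the $n$-th roots of unity
and on the unit circle, plus $\delta=e^{-n^2}$ times Haar measure on the torus. An
orthonormal basis in total degree at most $n$ consists of $(x^n-1)/\sqrt{2\delta}$,
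$(x^n+1)/\sqrt{4+2\delta}$, and the functions $x^iy^j/\sqrt{1+\delta}$ with
$x^iy^j\ne1,x^n$. Take coefficients uniform on $\{0,1\}$ and $n$ large. If the first
coefficient is $1$, the polynomial has no zeros in $\{|x|<1/2,\ |y|<2\}$. If it is $0$,
then by Cauchy's bound for roots there are, with probability close to $1$, at least
$n/2$ zeros on the disk $\{x=0,\ |y|<2\}$. So the number of zeros on this disk does not
concentrate.

\subsection{Plan of the paper}
Section \ref{S2} contains the proof of Lemma \ref{main} and of its version on a Riemann
surface. In Section \ref{S3} we derive deterministic estimates for the zeros of a single
section. Randomness enters in Section \ref{S4}, where Theorems \ref{T1}--\ref{T3} are
proved. Theorem \ref{T4} is proved in Section \ref{S5}.

\subsection{Convention}
In Sections \ref{S2}--\ref{S4} we work in the setting of Theorem \ref{T3}, and $C$
stands for constants depending only on $(X,m)$. Polynomials correspond to $X=\hat\C$
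and $V=H^0(X,\mathcal O(n))$, with pointwise norm $|G(z)|(1+|z|^2)^{-n/2}$ and with
$\mu$ replaced by $(1+|z|^2)^n\mu$. This leaves the Bergman measure unchanged, and
$d=0$. Hence Theorem \ref{T1} is a special case of Theorem \ref{T3}.

\section{Structure of the Bergman function}\label{S2}

The aim of this section is to compare $\log k$ with the potential of $\beta$.

\subsection{The Green function}
We recall some standard facts; see \cite[Chapter II]{La}. There is a symmetric function
$g(z,w)$ on $X\times X$, smooth off the diagonal, with
$(\Delta g(\cdot,w))\,m=\delta_w-m$ and $\max g=0$. The mean
$\av{g(\cdot,w)}=-\kappa$ does not depend on $w$. In a local coordinate,
$g(z,w)-\log|z-w|^2$ is smooth. Hence $[z,w]:=e^{g(z,w)/2}$ is Lipschitz and comparable
to the distance from $z$ to $w$. On the sphere it is the chordal distance.

We define $U^\nu$ by \eqref{pot}, so that $\av{U^\nu}=-\kappa\,\nu(X)$. By the choice
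of the metric on $L$, every non-zero holomorphic section satisfies
\begin{equation}\label{pl}
\log|s|^2=U^{Z_s}+\mathrm{const}.
\end{equation}
For $0<r\le1$, the disk $\mathbb D(a,r)=\{z:[a,z]<r\}$ has measure comparable to $r^2$.
Therefore
\begin{equation}\label{int}
\int\frac{dm(a)}{[a,w]}\le C,\qquad
\int\log^+\frac{r^2}{[a,w]^2}\,dm(a)\le Cr^2 .
\end{equation}
On the sphere $m(\mathbb D(a,r))=r^2$, and the second integral equals $r^2$.

\subsection{A two-point inequality}
Suppose that $k(b)>0$, and choose the orthonormal basis so that $e_1,\ldots,e_{N-1}$
vanish at $b$. The \textit{Berezin measure} rooted at $b$ is $dB_b=|e_N|^2d\mu$. It is a
probability measure, and $B_b\le\beta$.

\begin{lem}\label{two}
Suppose that $k(b)>0$ and $U^\beta(b)>-\infty$. Then there is a positive measure
$\nu_b$ of mass $d$ such that, for all $a\in X$,
$$\log k(a)-\log k(b)\ge U^{\beta+\nu_b}(a)-U^\beta(b)+U^{B_b}(b).$$
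\end{lem}

\begin{proof}
For $\mathbf z=(z_1,\ldots,z_{N-1})\in X^{N-1}$, define $s_{\mathbf z}\in V$ by
$$s_{\mathbf z}(a)=\det\big(e_i(z_1),\ldots,e_i(z_{N-1}),e_i(a)\big)_{i=1}^N,$$
where the fibres over the $z_j$ are identified isometrically with $\C$. The norm
$|s_{\mathbf z}(a)|$ is independent of these identifications and of the orthonormal
basis. In the basis adapted to $b$,
$$|s_{\mathbf z}(b)|^2=k(b)\,\big|\det(e_i(z_j))_{i,j=1}^{N-1}\big|^2 .$$
Expanding the last determinant and using orthonormality, we find that
$$dP_b(\mathbf z)=\frac{|s_{\mathbf z}(b)|^2}{(N-1)!\,k(b)}\,d\mu^{N-1}(\mathbf z)$$
is a probability measure, under which the expectation of $\sum_j\delta_{z_j}$ is
$\sum_{i<N}|e_i|^2\mu=\beta-B_b$. The same computation at $a$ shows that
$\int|s_{\mathbf z}(a)|^2d\mu^{N-1}=(N-1)!\,k(a)$; if $k(a)=0$, both sides vanish.
Hence
\begin{equation}\label{ratio}
\frac{k(a)}{k(b)}\ge\int\frac{|s_{\mathbf z}(a)|^2}{|s_{\mathbf z}(b)|^2}\,
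dP_b(\mathbf z).
\end{equation}

For $P_b$-almost every $\mathbf z$ we have $s_{\mathbf z}(b)\ne0$, so the $z_j$ are
distinct. The divisor of $s_{\mathbf z}$ is then $\sum_j\delta_{z_j}+\omega_{\mathbf z}$,
where $\omega_{\mathbf z}$ is an effective divisor of degree $n-(N-1)=d$. By
\eqref{pl}, and since $U^{\omega_{\mathbf z}}(b)\le0$,
$$\log\frac{|s_{\mathbf z}(a)|^2}{|s_{\mathbf z}(b)|^2}\ge
\sum_j\big(g(a,z_j)-g(b,z_j)\big)+U^{\omega_{\mathbf z}}(a).$$
The positive part of the right side is $P_b$-integrable, because $U^\beta(b)>-\infty$.
Put $\nu_b=\int\omega_{\mathbf z}\,dP_b$. Jensen's inequality in \eqref{ratio} gives
$$\log k(a)-\log k(b)\ge U^{\beta-B_b}(a)-U^{\beta-B_b}(b)+U^{\nu_b}(a).$$
Since $U^{\beta-B_b}(a)\ge U^\beta(a)$, the lemma follows.
\end{proof}

\subsection{The proof of Lemma \ref{main}}
Put $h=\log k-U^\beta$, which belongs to $L^1(m)$.

\begin{lem}\label{str}
There is a positive measure $\nu$ of mass $d$ such that
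$$\log k\ge U^{\beta+\nu}+\av h-\log N-C$$
everywhere on $X$. On the sphere one can take $C=1$.
\end{lem}

\begin{proof}
Since $B_b$ has mass $1$ and $B_b\le\beta$, we have
$$-U^{B_b}(b)\le J(b):=\log N+\int\log^+\frac{1/N}{[b,z]^2}\,d\beta(z).$$
The measure $\beta$ has mass $N$, so \eqref{int} with $r^2=1/N$ gives
$\av J\le\log N+C$. Almost every $b$ satisfies the hypotheses of Lemma \ref{two}. Among
these we can choose one with $h(b)-J(b)\ge\av h-\av J$. Lemma \ref{two} for this $b$
gives the assertion, with $\nu=\nu_b$.
\end{proof}

For polynomials $\nu=0$, and we obtain the first statement of Lemma \ref{main}. The
second follows from the identity
\begin{equation}\label{half}
\|u-\av u\|_1=2\int(\av u-u)^+\,dm,\qquad u\in L^1(m).
\end{equation}

\section{A priori estimates for a single section}\label{S3}

Nothing in this section is random. For $s\in V\setminus\{0\}$ we put
$$v_s=\log|s|^2-U^\beta .$$
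By \eqref{pl}, $(\Delta v_s)\,m=Z_s-\beta+(1-d)m$. Integrating against a test function,
we get
\begin{equation}\label{dv}
D(s)\le\|v_s-\av{v_s}\|_1+d+1 .
\end{equation}
In view of \eqref{half}, it is enough to show that $v_s$ is seldom much smaller than
its mean.

\subsection{Local averages}
Fix $r\in(0,1]$. Let $m_a$ be the restriction of $m$ to $\mathbb D(a,r)$, normalized to
have mass $1$. Then $m_a\le Cr^{-2}m$ and $\int m_a\,dm(a)\le Cm$. Writing
$-g(z,w)\le\log r^{-2}+\log^+(r^2/[z,w]^2)$ and using \eqref{int}, we see that
\begin{equation}\label{avg}
\int g(z,w)\,dm_a(z)\ge-C\log(e/r),\qquad a,w\in X.
\end{equation}
We define
$$A_a(s)=\int|s|^2dm_a,\qquad Y_s(a)=\av{v_s}-\log A_a(s)+m_a(U^\beta).$$
Note that $Y_s$ does not change when $s$ is multiplied by a constant.

\begin{lem}\label{loc}
We have $\|v_s-\av{v_s}\|_1\le2\av{Y_s^+}+Cnr$.
\end{lem}

\begin{proof}
If $z\in\mathbb D(a,r)$, then $[z,w]$ and $[a,w]$ differ by at most $Cr$. Hence
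$$g(z,w)-g(a,w)\le\frac{Cr}{[a,w]},\qquad g(a,w)-g(z,w)\le\frac{Cr}{[z,w]} .$$
We apply the first inequality to $\log|s|^2$, by means of \eqref{pl}, and the second to
$U^\beta$. For almost every $a$ this gives
$\log A_a(s)-m_a(U^\beta)\le v_s(a)+\Theta(a)$, where
$$\Theta(a)=Cr\int\frac{dZ_s(w)}{[a,w]}+Cr\iint\frac{dm_a(z)\,d\beta(w)}{[z,w]} .$$
Thus $\av{v_s}-v_s\le Y_s+\Theta$. By \eqref{int}, $\av\Theta\le Cr(n+N)\le Cnr$. Now
use \eqref{half}.
\end{proof}

\subsection{Perturbing the measure}
Fix $a\in X$. The Hermitian form $A_a$ is positive definite on $V$. Let
$u_1,\ldots,u_N$ be an orthonormal basis which diagonalizes it, ordered so that the
numbers $\lambda_i=A_a(u_i)$ decrease. Let $\Pi_j=\Pi_{j,a}$ be the orthogonal
projection onto the span of $u_1,\ldots,u_j$.

The next lemma is the key step. It shows that $Y_s(a)$ can be large only if $s$ is
almost orthogonal to many of the first $u_i$.

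\begin{lem}\label{key}
Let $1\le j\le N$, and suppose that $\eta=\|\Pi_js\|/\|s\|>0$. Then
$$Y_s(a)\le2\log(1/\eta)+3\log N+C_1(j+d)\log(e/r),$$
where $C_1>0$ depends only on $(X,m)$.
\end{lem}

\begin{proof}
We may assume that $\|s\|=1$. Consider the measure
$$\mu'=\mu+Tm_a,\qquad T=\frac{\eta^2}{NA_a(s)},$$
and denote by $k'$, $\beta'$, $h'$ the objects associated with $V$ and $\mu'$. Since
$A_a(s)\ge\lambda_j\eta^2$, we have $T\lambda_i\le1/N$ for $i\ge j$.

The sections $u_i/\sqrt{1+T\lambda_i}$ form an orthonormal basis for $\mu'$. Therefore
$k'\le k$, and the measure $\rho=Tk'm_a$ has mass
$$\rho(X)=\sum_{i=1}^N\frac{T\lambda_i}{1+T\lambda_i}\le(j-1)+N\cdot\frac1N=j .$$
Moreover $\beta'=k'\mu+\rho\le\beta+\rho$. As $g\le0$, it follows that
$U^{\beta'}\ge U^\beta+U^\rho$. Lemma \ref{str}, applied to $\mu'$, now gives a measure
$\nu'$ of mass $d$ with
\begin{equation}\label{low}
\log k'\ge U^\beta+U^{\rho+\nu'}+\av{h'}-\log N-C .
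\end{equation}

We integrate \eqref{low} with respect to $m_a$. For the left side, Jensen's inequality
yields
$$m_a(\log k')\le\log m_a(k')=\log\frac{\rho(X)}T\le\log\frac{N^2A_a(s)}{\eta^2} .$$
On the right, \eqref{avg} shows that $m_a(U^{\rho+\nu'})\ge-C(j+d)\log(e/r)$. Hence
\begin{equation}\label{hp}
\av{h'}\le\log A_a(s)-m_a(U^\beta)+2\log(1/\eta)+3\log N+C(j+d)\log(e/r).
\end{equation}

Finally, $\int|s|^2d\mu'=1+\eta^2/N\le2$, so $|s|^2\le2k'$ everywhere by the
Cauchy--Schwarz inequality. The measures $\beta$ and $\beta'$ both have mass $N$, so
$\av{U^\beta}=\av{U^{\beta'}}$. It follows that $\av{v_s}\le\av{h'}+\log2$. Together
with \eqref{hp}, this proves the lemma.
\end{proof}

\section{Universality results}\label{S4}

We now combine Lemma \ref{key} with a lower bound for projections of the coefficient
vector.

\subsection{A small ball estimate}
The following is a quantitative form of a well-known argument of Odlyzko \cite{O}.

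\begin{lem}\label{sb}
Let $\xi\in\C^N$ have independent coordinates satisfying \eqref{nd}, and let $\Pi$ be
an orthogonal projection of rank $j\ge1$. Then
$$\Prob\big(|\Pi\xi|<\eps/\sqrt N\,\big)\le e^{-\theta j}.$$
\end{lem}

\begin{proof}
Take a $j\times N$ matrix $M$ with the same kernel as $\Pi$. Choose a set $I$ of $j$
columns for which the corresponding minor has maximal modulus. After multiplying $M$ on
the left by an invertible matrix, we can assume that these columns form the identity.
By Cramer's rule, all entries of $M$ then have modulus at most $1$. Its rows are linear
forms
$$\ell_i(x)=x_i+\sum_{l\notin I}M_{il}x_l,\qquad i\in I,$$
of norm at most $\sqrt N$, which vanish on $\ker\Pi$. So the event in question implies
that $|\ell_i(\xi)|<\eps$ for all $i\in I$. Conditionally on $(\xi_l)_{l\notin I}$,
these $j$ events are independent, and each has probability at most $1-\theta$.
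\end{proof}

\subsection{The proof of Theorems \ref{T1} and \ref{T3}}
Let $s=\sum\xi_ie_i$, so that $\|s\|=|\xi|$. Fix $t\ge1$ and put
$$x=t+d,\qquad r=\min\{1,x/n\},\qquad
\Lambda=4\log N+2\log^+(|\xi|/\eps).$$
For $a\in X$ define
$$W(a)=\Big(\frac{Y_s(a)-\Lambda}{C_1\log(e/r)}-d\Big)^+,$$
with $W=0$ if $s=0$. This is a jointly measurable function of $a$ and $\xi$.

Fix $a$. Let $j_*$ be the least $j$ such that $\|\Pi_{j,a}s\|\ge\eps/\sqrt N$, and let
$j_*=N$ if there is no such $j$. The projections $\Pi_{j,a}$ are not random, so Lemma
\ref{sb} gives $\Prob(j_*>j)\le e^{-\theta j}$ for all integers $j\ge0$. If $s\ne0$,
the number $\eta$ corresponding to $j=j_*$ is either equal to $1$ or at least
$\eps/(\sqrt N|\xi|)$. Lemma \ref{key} therefore shows that $W(a)\le j_*$. Hence
$\Prob(W(a)>y)\le e^{-\theta(y-1)}$ for $y\ge0$, and
$$\E\,e^{\theta W(a)/2}\le1+\int_0^\infty\frac\theta2\,e^{\theta y/2}e^{-\theta(y-1)}dy
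=1+e^\theta<4 .$$

This bound is uniform in $a$. By Jensen's inequality and Fubini's theorem,
$\E\,e^{\theta\av W/2}\le4$, whence
$$\Prob(\av W>t)\le4e^{-\theta t/2}.$$
Suppose that $s\ne0$ and $\av W\le t$. Then $\av{Y_s^+}\le\Lambda+C_1x\log(e/r)$, so
\eqref{dv} and Lemma \ref{loc} give
$$D(s)\le2\Lambda+2C_1x\log(e/r)+Cnr+d+1 .$$
Here $nr\le x$, $d+1\le x$ and $\log(e/r)\le3\log(2+n/x)$. Also
$\log N\le\log(2+n)\le x\log(2+n/x)$, since the last expression increases with $x$ and
$x\ge1$. We conclude that
$$D(s)\le Cx\log(2+n/x)+4\log^+(|\xi|/\eps).$$
This proves Theorem \ref{T3}, and Theorem \ref{T1} with it. \qed

\subsection{The proof of Theorem \ref{T2}}
Write $M_n=\max_{j\le n}|\xi_j|$, so that $|\xi|\le\sqrt{n+1}\,M_n$. Take
$t=(4/\theta)\log(n+2)$ in \eqref{tail}. The resulting probabilities are summable.
Hence, almost surely, for all large $n$ we have $G_n\not\equiv0$ and
$$D_n\le O(\log^2n)+C\log^+M_n .$$

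Let $\delta>0$. In case (i),
$\Prob(M_n>e^{\delta n})\le(n+1)\Prob(|\xi_0|>e^{\delta n})\to0$. In case (ii), the
series $\sum_j\Prob(|\xi_j|>e^{\delta j})$ converges, so $\log^+M_n=o(n)$ almost
surely. In case (iii), $\sum_j\Prob(|\xi_j|^\alpha>j)$ converges, so
$\log^+M_n=O(\log n)$ almost surely. In this case Jensen's inequality also gives
$$\alpha\,\E\log^+M_n\le\log\big(1+(n+1)\E|\xi_0|^\alpha\big).$$
Integrating \eqref{tail} in $t$, and using $t\log(2+n/t)\le t\log(2+n)$, we obtain
$\E D_n=O(\log n)$. The last assertion of the theorem follows because $C^2(\hat\C)$ is
dense in $C(\hat\C)$. \qed

\section{Asymptotics for the Weyl ensemble}\label{S5}

It remains to prove Theorem \ref{T4}. For $d\mu=e^{-n|z|^2}dA$ we have
$$K_n(z)=n\sum_{j=0}^n\frac{x^j}{j!},\qquad x=n|z|^2 .$$
Let $S$ be a Poisson variable with mean $x$. The disk $\{n|z|^2\le x\}$ has
$\beta_n$-measure $\sum_{j\le n}\Prob(S>j)=\E\min\{S,n+1\}$. Its measure with respect
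to $\E Z_n=\partial\dbar\log K_n\,dA$ is $x\frac d{dx}\log K_n=\E[S\mid S\le n]$. The
difference of these two numbers is
$$\Phi(x)=\Prob(S>n)\cdot\E[\,n+1-S\mid S\le n\,]\ge0 .$$

Let $x=n+y$ with $2\sqrt n\le y\le n/4$. Chebyshev's inequality gives
$\Prob(S>n)\ge1/2$. The conditional probabilities $q_i=\Prob(S=n-i\mid S\le n)$ satisfy
$q_{i+1}/q_i=(n-i)/x<1$. For $i\le n/y$ we have $i\le y$, so this ratio is at least
$1-2y/n$. Consequently
$$q_i\ge q_0(1-2y/n)^{n/y}\ge q_0/16,\qquad0\le i\le n/y,$$
and summing over these $i$ we get $q_0\le16y/n$. Since every $q_i$ is at most $q_0$,
the variable $n+1-S$ exceeds $1/(2q_0)$ with conditional probability at least $1/2$.
Thus
$$\Phi(n+y)\ge\frac12\cdot\frac1{4q_0}\ge\frac n{128\,y} .$$

Fix a smooth non-increasing function $F$ with $F'=-1$ on $[1,2]$ and $F=0$ on
$[3,\infty)$, and put $f(z)=F(|z|^2)$. For large $n$,
$$\beta_n(f)-\E Z_n(f)=-\int_0^\infty F'(u)\,\Phi(nu)\,du
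\ge\int_{2\sqrt n}^{n/4}\frac{dy}{128\,y}=\frac1{128}\log\frac{\sqrt n}8 .$$
The left side is at most $\|f\|_*\,\E D_n$, and Theorem \ref{T4} follows. \qed

\end{document}
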